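# One canonical model for the logics between CK and IK

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Groot, Shillito and Clouston proved that the eight extensions of constructive K by the axioms $\mathsf N_\Diamond$, $\mathsf C_\Diamond$ and $\mathsf I_{\Diamond\Box}$ are strongly complete for explicit classes of birelational frames. Their proof uses four canonical models. We give a short proof with one, in which a single successor lemma serves both the truth lemma and the frame conditions. The proof also removes the two exceptional cases from their statement.

## 1. The theorem

**Syntax.** The set $\mathrm{Fm}$ of formulas is built from countably many variables using $\bot,\wedge,\vee,\to,\Box,\Diamond$. Put $\neg\varphi=\varphi\to\bot$ and $\top=\neg\bot$. The logic $\mathsf{CK}$ has the intuitionistic axiom schemes, modus ponens, necessitation, and the schemes

$$\mathsf K_\Box:\ \Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi),\qquad \mathsf K_\Diamond:\ \Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi).$$

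Its extension by a set $\mathrm{Ax}$ of schemes is written $\mathsf{CK}\oplus\mathrm{Ax}$. In such a logic, $\Gamma\vdash\varphi$ means that $\varphi$ follows from $\Gamma$ and the theorems by modus ponens. The usual deduction theorem therefore holds.

**Semantics.** As in [1], a *frame* $(X,e,\le,R)$ consists of a preorder $(X,\le)$, a binary relation $R$ on $X$, and an *exploding world* $e\in X$ such that

$$e\le x\iff x=e\iff eRx .$$

A *successor* always means an $R$-successor. A valuation assigns to each variable an upset containing $e$. Variables, $\wedge$ and $\vee$ are interpreted pointwise, and:

- $x\Vdash\bot$ iff $x=e$;
- $x\Vdash\varphi\to\psi$ iff every $y\ge x$ that forces $\varphi$ forces $\psi$;
- $x\Vdash\Box\varphi$ iff every successor of every $y\ge x$ forces $\varphi$;
- $x\Vdash\Diamond\varphi$ iff every $y\ge x$ has a successor that forces $\varphi$.

We say that $\Gamma$ *entails* $\varphi$ on a frame if, under every valuation, every world forcing all of $\Gamma$ forces $\varphi$. When $\Gamma=\emptyset$, the frame *validates* $\varphi$.

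In any frame, abbreviate

$$xSz\quad:\Longleftrightarrow\quad\text{every } y\ge x \text{ has a successor } w\ge z .$$

We consider the following axioms and frame conditions.

| Axiom | Frame condition |
|---|---|
| $\mathsf N$: $\Diamond\bot\to\bot$ | (N) If $xRe$, then $x=e$. |
| $\mathsf C$: $\Diamond(\varphi\vee\psi)\to\Diamond\varphi\vee\Diamond\psi$ | (C) For every $x$ there is $x'\ge x$ such that $x'Rz$ implies $xSz$ for all $z$. |
| $\mathsf I$: $(\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi)$ | (I) If $xRy\le z$, there is $u\ge x$ with $uRz$ and $uSz$. |
| $\mathsf N'$: $\Diamond\bot\to\Box\bot$ | (N′) If $xRe$ and $xRy$, then $y=e$. |

These are the axioms $\mathsf N_\Diamond,\mathsf C_\Diamond,\mathsf I_{\Diamond\Box},\mathsf N_{\Diamond\Box}$ of [1], with exactly the conditions labelled "suff" there. Adding the first three to $\mathsf{CK}$ gives $\mathsf{IK}$.

**Theorem 1.** *Each condition in the table implies the validity of its axiom. For every $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I,\mathsf N'\}$ and every $\Gamma\cup\{\varphi\}\subseteq\mathrm{Fm}$, the following are equivalent.*

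- *(a) $\Gamma\vdash\varphi$ in $\mathsf{CK}\oplus\mathrm{Ax}$.*
- *(b) $\Gamma$ entails $\varphi$ on every frame validating $\mathrm{Ax}$.*
- *(c) $\Gamma$ entails $\varphi$ on every frame satisfying the conditions for the axioms in $\mathrm{Ax}$.*

Consequently the logic is sound and strongly complete for every class of frames lying between those in (c) and (b).

## 2. Previous work and what is new

Completeness is due to Fischer Servi [6] for $\mathsf{IK}$, to Wijesekera [5] for $\mathsf{CK}\oplus\mathsf N$, and to Mendler and de Paiva [4] for $\mathsf{CK}$. See [11] for a recent survey.

The main theorem of de Groot, Shillito and Clouston [1, Theorem VI.1] is the equivalence of (a) and (c) for $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I\}$, with two exceptions. For $\{\mathsf N\}$ and $\{\mathsf N,\mathsf C\}$ they replace (N) by the weaker condition

$$\text{if } yRe \text{ for all } y\ge x,\text{ then } x=e .$$

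This condition says precisely that $\mathsf N$ is valid, so their two exceptional classes lie between those in (c) and (b). Thus Theorem 1 contains their theorem. It likewise contains their completeness results for exact correspondence conditions (Corollary VI.12) and for $\mathsf N'$ (Theorem VIII.2).

I know of no proof of the full theorem other than that in [1]. The same authors' later Sahlqvist theorem [2] excludes diamonds from antecedents, so it does not apply to these axioms as stated.

The proof in [1] chooses its model according to which of $\mathsf C$ and $\mathsf I$ are present. The worlds are, respectively, all "segments", A- and B-segments, P-segments, or prime theories. The last case is outlined in the paper and carried out in its Rocq formalisation.

| | Proof in [1] | This proof |
|---|---|---|
| Canonical model constructions | 4 | 1 |
| Truth lemmas | 4 | 1 |
| Arguments building a successor from $\mathsf K_\Diamond$ | 5 in the text (Lemmas IV.5, VI.3, VI.5, VI.8, VI.10) | 1 (Lemma 3) |
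| Exceptional logics in the statement | 2 | 0 |

**Borrowed ideas.** Our worlds pair a prime theory with a set of formulas forbidden at its successors. This device goes back to [3, 4], and appears under the name *augmented theories* in [8, 9]. Lemma 2 is a form of Lindenbaum's lemma. The witness for (C) corresponds to the A-segment of [1]. The witness for (I) comes from the standard argument for $\mathsf{IK}$ [6, 7], which [1] also uses.

**What is new.** One model of this kind satisfies each frame condition as soon as its axiom is in the logic, whatever other axioms are present. The reason is that the usual existence lemma for one diamond formula holds, with the same proof, for a directed set of formulas. Applied to a singleton it gives the diamond case of the truth lemma. Applied to a whole theory it gives the relation $S$ required by (C) and (I). No pruning of the model and no case distinction on $\mathrm{Ax}$ is needed.

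The proof occupies Sections 3 and 4. It uses only basic intuitionistic propositional logic and Zorn's lemma.

## 3. Soundness

By induction on formulas, the set of worlds forcing a formula is an upset containing $e$. Hence the intuitionistic axioms are valid as usual, including $\bot\to\varphi$. Modus ponens and necessitation preserve validity. If $x\Vdash\Box(\varphi\to\psi)$ and $x\le yRz\Vdash\varphi$, then $z\Vdash\psi$. This gives both $\mathsf K_\Box$ and $\mathsf K_\Diamond$. Since modus ponens also preserves truth at a world, (a) implies (b).

Because truth sets are upsets,

$$xSz\ \text{ and }\ z\Vdash\varphi\quad\Longrightarrow\quad x\Vdash\Diamond\varphi. \tag{1}$$

We check that each condition validates its axiom.

- **(N), (N′).** Let $x\Vdash\Diamond\bot$, so $yRe$ for all $y\ge x$. Under (N) we get $x=e$. Under (N′) the only successor of each $y\ge x$ is $e$, so $x\Vdash\Box\bot$.
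- **(C).** Let $x\Vdash\Diamond(\varphi\vee\psi)$. Then $x'$ has a successor $z$ forcing $\varphi$ or $\psi$. Since $xSz$, (1) gives $x\Vdash\Diamond\varphi\vee\Diamond\psi$.
- **(I).** Let $v\Vdash\Diamond\varphi\to\Box\psi$ and $v\le xRy\le z\Vdash\varphi$. Take $u$ as in (I). By (1), $u\Vdash\Diamond\varphi$. Hence $u\Vdash\Box\psi$, and so $z\Vdash\psi$. Thus $v\Vdash\Box(\varphi\to\psi)$.

This proves the first assertion of Theorem 1, and hence that (b) implies (c).

## 4. Completeness

Fix any logic $\mathsf{CK}\oplus\mathrm{Ax}$. A *theory* is a set of formulas closed under $\vdash$. A theory $T$ is *prime* if $\varphi\vee\psi\in T$ implies $\varphi\in T$ or $\psi\in T$. The inconsistent theory $\mathrm{Fm}$ counts as prime.

For a set $A$ of formulas, write $\Box A$ and $\Diamond A$ for its images under the modalities, and put $\Box^{-1}A=\{\varphi:\Box\varphi\in A\}$. Necessitation and the two $\mathsf K$ axioms give two facts:

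- if $T$ is a theory, so is $\Box^{-1}T$;
- if $\varphi\vdash\psi$, then $\Box\varphi\vdash\Box\psi$ and $\Diamond\varphi\vdash\Diamond\psi$.

Preorder the formulas by placing $\varphi$ below $\psi$ when $\varphi\vdash\psi$. A set is *down-directed* if any two of its members have a lower bound in it, and *up-directed* if any two have an upper bound in it. The empty set is allowed. Theories are down-directed, and complements of prime theories are up-directed. Being monotone, $\Box$ and $\Diamond$ preserve both properties.

**Lemma 2 (separation).** *Let $T$ be a theory, $F$ a nonempty down-directed set, and $J$ an up-directed set. Suppose that $(\varphi\to\psi)\notin T$ for all $\varphi\in F$ and $\psi\in J$. Then some prime theory contains $T\cup F$ and is disjoint from $J$.*

*Proof.* If $T\cup F\vdash\psi$, then directedness and the deduction theorem give $\varphi\in F$ with $(\varphi\to\psi)\in T$. So the theory generated by $T\cup F$ is disjoint from $J$. By Zorn's lemma it extends to a theory $P$ that is maximal among theories disjoint from $J$.

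Let $\alpha,\beta\notin P$. By maximality, each of $P\cup\{\alpha\}$ and $P\cup\{\beta\}$ derives a member of $J$. By directedness they derive a common $\psi\in J$. Then $P\cup\{\alpha\vee\beta\}\vdash\psi$, so $\alpha\vee\beta\notin P$. ∎

Taking $F=\{\top\}$ and $J=\{\psi\}$ shows that a theory omitting $\psi$ extends to a prime theory omitting $\psi$.

### The model

A *world* is a pair $x=(T_x,J_x)$, with $T_x$ a prime theory and $J_x$ an up-directed set, such that

- **(W1)** $\Diamond\psi\notin T_x$ for all $\psi\in J_x$;
- **(W2)** if $J_x=\emptyset$, then $\Diamond\bot\in T_x$.

Define

$$x\le y\iff T_x\subseteq T_y,\qquad\quad xRy\iff \Box^{-1}T_x\subseteq T_y\ \text{ and }\ T_y\cap J_x=\emptyset,$$

and put $e=(\mathrm{Fm},\emptyset)$ and $V(p)=\{x:p\in T_x\}$.

By (W1), $e$ is the only world whose theory contains $\bot$. Each of $e\le x$ and $eRx$ says that $T_x=\mathrm{Fm}$, that is, $x=e$. So we have a frame, and $V$ is a valuation on it.

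Every prime theory $P$ is the theory of a world $P^\circ$: take $P^\circ=(P,\emptyset)$ if $\Diamond\bot\in P$, and $P^\circ=(P,\{\bot\})$ otherwise.

**Lemma 3 (successors).** *Let $F$ be nonempty and down-directed, with $\Diamond F\subseteq T_x$. Then every $y\ge x$ has a successor $w$ with $F\subseteq T_w$. In particular,*

$$\Diamond T_z\subseteq T_x\quad\Longrightarrow\quad xSz. \tag{2}$$

*Proof.* Let $\varphi\in F$ and $\psi\in J_y$. Then $\Diamond\varphi\in T_y$ and $\Diamond\psi\notin T_y$, so $\Box(\varphi\to\psi)\notin T_y$ by $\mathsf K_\Diamond$. Thus Lemma 2 applies to $(\Box^{-1}T_y,\,F,\,J_y)$ and gives a prime theory $P$. Take $w=P^\circ$. For (2), take $F=T_z$. ∎

**Lemma 4 (truth).** *For every world $x$ and formula $\chi$, we have $x\Vdash\chi$ iff $\chi\in T_x$.*

*Proof.* Use induction on $\chi$. The cases of variables, $\bot$, $\wedge$ and $\vee$ follow from the definitions and primeness. If $\varphi\to\psi$ or $\Box\varphi$ belongs to $T_x$, then $x$ forces it, by the definitions of $\le$ and $R$ and the induction hypothesis. Four cases remain.

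- Let $(\varphi\to\psi)\notin T_x$. Apply Lemma 2 to $(T_x,\{\varphi\},\{\psi\})$ to get $P$. Then $P^\circ\ge x$ forces $\varphi$ but not $\psi$.
- Let $\Box\varphi\notin T_x$. Extend $\Box^{-1}T_x$ to a prime theory $P$ omitting $\varphi$. Since $\bot\notin P$, we have $x\le (T_x)^\circ\,R\,P^\circ$, and $P^\circ\nVdash\varphi$.
- Let $\Diamond\varphi\in T_x$. Lemma 3 with $F=\{\varphi\}$ gives $x\Vdash\Diamond\varphi$.
- Let $\Diamond\varphi\notin T_x$. Then $(T_x,\{\varphi\})$ is a world above $x$, and none of its successors forces $\varphi$. ∎

**Lemma 5 (frame conditions).** *If the logic contains one of the schemes $\mathsf N,\mathsf N',\mathsf C,\mathsf I$, then the frame above satisfies the corresponding condition.*

*Proof.* **(N), (N′).** If $xRe$, then $J_x=\emptyset$, so $\Diamond\bot\in T_x$ by (W2). With $\mathsf N$ we get $\bot\in T_x$, so $x=e$. With $\mathsf N'$ we get $\Box\bot\in T_x$, so every successor of $x$ is $e$.

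**(C).** Let $J=\{\psi:\Diamond\psi\notin T_x\}$. By $\mathsf C$ and primeness, $J$ is closed under $\vee$. The pair $x'=(T_x,J)$ satisfies (W1) and (W2) by the definition of $J$, so it is a world above $x$. If $x'Rz$, then $T_z\cap J=\emptyset$, which means $\Diamond T_z\subseteq T_x$. Hence $xSz$ by (2).

**(I).** Let $xRy\le z$, so that $\Box^{-1}T_x\subseteq T_z$. For $\varphi\in T_z$ and $\psi\notin T_z$ we have $(\varphi\to\psi)\notin T_z$. Hence $\Box(\varphi\to\psi)\notin T_x$, and so $(\Diamond\varphi\to\Box\psi)\notin T_x$ by $\mathsf I$. Thus Lemma 2 applies to

$$\bigl(T_x,\ \ \Diamond T_z,\ \ \Box(\mathrm{Fm}\setminus T_z)\bigr)$$

and gives a prime theory $P$. The world $u=P^\circ$ satisfies

$$x\le u,\qquad \Box^{-1}T_u\subseteq T_z,\qquad \Diamond T_z\subseteq T_u .$$

The last inclusion gives $T_z\cap J_u=\emptyset$ by (W1), so $uRz$. It also gives $uSz$ by (2). ∎

**Proof that (c) implies (a).** Suppose $\Gamma\nvdash\varphi$. Extend the theory generated by $\Gamma$ to a prime theory $P$ omitting $\varphi$. By Lemma 4, $P^\circ$ forces $\Gamma$ but not $\varphi$. By Lemma 5, the frame satisfies the conditions for all axioms in $\mathrm{Ax}$. So (c) fails, and Theorem 1 is proved. ∎

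## 5. The diamond-free fragments

The principal application in [1] is Theorem VII.3 there, stated below. We include a proof so that both headline results of [1] are covered, but this proof is not new. The translations are due to Lang and Das, as reported in a footnote in [1, Section VII]. The separating formula is from Das and Marin [10].

Let $\mathsf{CK}_\Box$ be the logic in the $\Diamond$-free language given by intuitionistic logic, $\mathsf K_\Box$ and necessitation.

**Theorem 6.** *For $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I\}$, the logic $\mathsf{CK}\oplus\mathrm{Ax}$ is conservative over $\mathsf{CK}_\Box$ iff $\mathsf N\notin\mathrm{Ax}$ or $\mathsf I\notin\mathrm{Ax}$.*

*Proof.* Suppose one of the two axioms is absent. Put $c=\bot$ if $\mathsf I\notin\mathrm{Ax}$, and $c=\top$ otherwise. In a derivation, replace every outermost subformula of the form $\Diamond\chi$ by $c$. This fixes $\Diamond$-free formulas, and preserves both rules, the intuitionistic schemes and $\mathsf K_\Box$. The remaining axioms become theorems of $\mathsf{CK}_\Box$:

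- $\mathsf K_\Diamond$ becomes an implication with conclusion $c\to c$;
- $\mathsf C$ becomes $c\to c\vee c$;
- $\mathsf N$, if present, becomes $\bot\to\bot$;
- $\mathsf I$, if present, takes the form $(\top\to\Box\psi)\to\Box(\varphi\to\psi)$, which holds by monotonicity of $\Box$.

This proves conservativity.

Now suppose both axioms are present. By $\mathsf K_\Diamond$ and $\mathsf N$ we have $\Box\bot\vdash\neg\Diamond\top$. Therefore, using $\mathsf I$ in the third step,

$$\neg\neg\Box\bot\ \vdash\ \neg\Diamond\top\ \vdash\ \Diamond\top\to\Box\bot\ \vdash\ \Box(\top\to\bot)\ \vdash\ \Box\bot .$$

Consider the frame on $\{a,b,e\}$ whose only strict inequality is $a<b$, with $R=\{(a,a),(e,e)\}$. Here $b\Vdash\Box\bot$, so $a\Vdash\neg\neg\Box\bot$, while $a\nVdash\Box\bot$. By soundness, $\neg\neg\Box\bot\to\Box\bot$ is not a theorem of $\mathsf{CK}$, and hence not of $\mathsf{CK}_\Box$. ∎

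## 6. Two remarks

Neither remark is needed for the proofs above.

**Why the model of all segments does not suffice.** A segment in [1] is a pair $(T,U)$, where $T$ is a prime theory and $U$ is a set of prime theories extending $\Box^{-1}T$. Whenever $\Diamond\varphi\in T$, some member of $U$ must contain $\varphi$. Segments are ordered by inclusion of their theories, and the successors of $(T,U)$ are the segments whose theory lies in $U$. A segment thus witnesses diamonds one at a time, and need not witness a directed set of them at once.

For example, take a classical Kripke model whose root sees one leaf for every truth assignment. Let $T$ be the theory of the root, $U$ the set of theories of leaves, and $P\in U$. A formula true at one leaf is true at infinitely many, so $(T,U\setminus\{P\})$ is a segment. We have $\Diamond P\subseteq T$, but no successor of this segment contains $P$. So (2) fails in the model of all segments. Specifying successors by forbidden formulas prevents this failure.

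**Recovering Fischer Servi's conditions.** When $\mathsf C$ and $\mathsf I$ are both present, the fourth model of [1] also satisfies the familiar confluence conditions

$$y\ge xRz\ \Rightarrow\ \exists w\,(yRw\ge z),\qquad\quad xRy\le z\ \Rightarrow\ \exists u\,(x\le uRz).$$

This refinement needs no separate canonical model either. In any frame satisfying (C) and (I), let $xR^*z$ mean that $xSz$ and $x\le yRz$ for some $y$. Then $eR^*z$ iff $z=e$, so $R^*$ defines a frame. Since $xSe$ implies $xRe$, this frame satisfies (N) if the original does.

The witness $u$ in (I) satisfies $uR^*z$. This gives the second confluence condition for $R^*$. Taking $y=z$ in (I), it also shows that $\le$ followed by $R^*$ equals $\le$ followed by $R$. So the clause for $\Box$ is unchanged.

Every $R$-successor of the witness $x'$ in (C) is an $R^*$-successor of $x$. Together with (1), this shows that $x\Vdash\Diamond\varphi$ iff some $R^*$-successor of $x$ forces $\varphi$. Since truth sets are upsets, the clause for $\Diamond$ is unchanged too.

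Finally, let $y\ge xR^*z$, and let $y'$ witness (C) for $y$. From $xSz$ we get $y'Rw\ge z$, and then $yR^*w$. This is the first confluence condition. Thus replacing $R$ by $R^*$ gives both conditions and preserves the truth of every formula.
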